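\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{remarks-nonum}{Remarks}

\begin{document}

\title[Squares and square classes in recurrence sequences]{Squares and square classes in recurrence sequences and solutions of $X^{2}-dY^{4}=-b$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Voutier conjectured that the recurrence sequences attached to
$X^{2}-(a^{2}+b)Y^{4}=-b$ contain at most three distinct squares, and at most two
if $b$ is a square. He proved this when $b$ is nearly a prime power. We prove it for
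arbitrary $b$, outside an explicit finite set of sequences, each of which has at
most five squares. We deduce this from a result that covers all square classes at once.
For $b=\pm p^{m}$ or $\pm 2p^{m}$, with $p$ an odd prime, we also treat every
initial term and every unit, with no exceptions. There are at most three positive squares
when $b<0$ and at most six when $b>0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The integer solutions of $X^{2}-dY^{4}=-b$ correspond to the squares in finitely
many binary recurrence sequences. For quartic equations of this kind whose constant
term divides $4$, sharp bounds on the number of solutions go back to Ljunggren;
see \cite{Akh,CV} and the references there. Stoll, Walsh and Yuan \cite{SWY} treated
the family $b=2^{2m}$, $d=b+1$. More general bounds have been obtained by reduction
to quartic Thue equations, as in \cite{Akh2,Det}.

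The sharpest results for individual sequences are due to Voutier, and they all
assume $b>0$. For sequences with initial term $1$, he obtained the best possible
bounds when $b$ is nearly a prime power \cite{V6}, and when $b$ is a square, outside
certain infinite families \cite{V5}. For arbitrary $b$, he showed that there
are at most nine squares \cite{V9}. For other initial terms, he has the bounds five,
seven and nine when $b$ is a square, of the form $2^{\ell}p^{m}$, or arbitrary,
respectively. These require the initial term to be small or $d$ to be large in
terms of it (see \cite{V7} and \cite[Section~1]{V9}).

Here we extend the main theorem of \cite{V6} in three directions: to arbitrary $b$,
to arbitrary square classes, and to arbitrary initial terms and both signs of $b$.

\subsection{Results}

Let $a$, $y_{0}$ and $d$ be positive integers with $d$ not a square, and put
$b=dy_{0}^{2}-a^{2}$. Let $\varepsilon=(t+u\sqrt{d})/2$ be a unit in the ring of
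integers of $\bbQ(\sqrt{d})$, where $t$ and $u$ are positive integers. For $k\in\bbZ$, write
\begin{equation}
\label{eq:defn}
x_{k}+y_{k}\sqrt{d}=\left(a+y_{0}\sqrt{d}\right)\varepsilon^{2k}
\quad\text{and}\quad
\varepsilon^{k}=\frac{t_{k}+u_{k}\sqrt{d}}{2}.
\end{equation}
Then $t_{k}$, $u_{k}$, $2x_{k}$ and $2y_{k}$ are integers, and $x_{k}^{2}+b=dy_{k}^{2}$.
The setting of \cite{V6} is $y_{0}=1$ and $b>0$, so that $d=a^{2}+b$.

\begin{conjecture}[Voutier \cite{V5,V6}]
\label{conj}
If $y_{0}=1$ and $b>0$, then the number of distinct integer squares among the
$y_{k}$ is at most three, and it is at most two when $b$ is a square.
\end{conjecture}

Theorem~1.2 of \cite{V6} states that this holds for $b=2^{\ell}p^{m}$ with $p$ prime,
$m\geq0$ and $0\leq\ell\leq4$. We make no assumption on the factorisation of $b$.

\begin{theorem}
\label{thm:squares}
Let $y_{0}=1$, $b>0$ and $g=\gcd(16a^{2},b)$. Conjecture~$\ref{conj}$ holds, except
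possibly when all of the following conditions are satisfied:

{\rm (i)} $b<10^{1500}$ and $gu^{2}\leq86$;

{\rm (ii)} one of $y_{\pm1}$ is a square less than $32.6\,b^{3/2}/(g\sqrt{d})$;

{\rm (iii)} the fundamental unit of $\bbQ(\sqrt{d})$ has even trace, so $t$ is even.

\noindent
Only finitely many $(a,b,t,u)$ satisfy these conditions. For them there are at most
five distinct squares, and at most four unless both of $y_{\pm1}$ are squares.
\end{theorem}

As in \cite{Rib}, two positive integers are in the same \emph{square class} if their
product is a square. The next result shows that the class of $1$ plays no special role.

\begin{theorem}
\label{thm:classes}
Let $y_{0}=1$, $b>0$ and $g=\gcd(16a^{2},b)$. Let $i$ and $j$ be non-zero indices, of
the same sign unless $b$ is a square. If $y_{i}<y_{j}$ are integers in the same square
class, then
\[
b<10^{1500},\qquad gu_{i}^{2}\leq86,\qquad |i|\leq6
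\qquad\text{and}\qquad y_{i}<\frac{32.6\,b^{3/2}}{g\sqrt{d}}.
\]
\end{theorem}

So in every such sequence the integers among $y_{7},y_{8},\ldots$ have pairwise
distinct squarefree parts. For all but finitely many sequences, this is already true
of $y_{1},y_{2},\ldots$. The same holds for the negative indices.

Our third theorem has no condition on the size of $y_{0}$, $d$ or $\varepsilon$.

\begin{theorem}
\label{thm:pp}
Let $y_{0}$ be arbitrary and suppose that $|b|=p^{m}$ or $2p^{m}$, where $p$ is an odd
prime and $m\geq0$. The number of distinct positive integers $y_{k}$ in any one square
class is

{\rm (a)} at most three if $b<0$;

{\rm (b)} at most six if $b>0$, and at most five if $b$ is a square.
\end{theorem}

\begin{corollary}
\label{cor}
Let $p$ be an odd prime and $d$ a positive non-square. Each of the equations
$X^{2}-dY^{4}=p$ and $X^{2}-dY^{4}=-p$ has at most twelve solutions in positive
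integers, and at most six if $X^{2}-dY^{2}=-1$ is solvable.
\end{corollary}

\begin{remarks-nonum}
(1) We do not prove Conjecture~\ref{conj} in full. The finite set in
Theorem~\ref{thm:squares} is far too large to search, and we have not checked it.

(2) Both bounds in Conjecture~\ref{conj} are attained for arbitrarily large $b$; see
Section~\ref{sect:egs}.

(3) For arbitrary initial terms, Conjecture~1.1 of \cite{V5} predicts at most three
squares for the values of $b$ in Theorem~\ref{thm:pp}, and at most two if $|b|$ is a
square. Part~(a) proves this when $b<0$ and $|b|$ is not a square. In the other cases
our bounds are larger than the conjectured ones.
\end{remarks-nonum}

Like \cite{V5,V6}, which build on Siegel \cite{Sie} and Evertse \cite{Eve}, we construct
hypergeometric approximations from one hypothetical solution to exclude a larger one.
Our treatment differs in three ways. We work with a linear form whose square is an integer,
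which removes the losses caused by the prime factors of $b$. Where the hypergeometric
method fails by a constant factor, we use an auxiliary polynomial of degree three in one
variable. This is an instance of the Thue--Siegel principle, in the effective
spirit of Bombieri \cite{Bom} and Bombieri and Mueller \cite{BM}. Lastly, for
Theorem~\ref{thm:pp} we use a gap principle involving three terms at once.

Section~\ref{sect:lemmas} contains the elementary lemmas. The diophantine approximation
is in Section~\ref{sect:prop}, and our results are deduced in Section~\ref{sect:proofs}.

\section{Lemmas about the sequences}
\label{sect:lemmas}

Put $N=|b|$ and let $\nu=\pm1$ be the norm of $\varepsilon$. If $y_{k}$ is a positive
integer, then $x_{k}$ is an integer too, and we define $h_{k}$, $\phi_{k}$ and $\sigma_{k}$ by
\[
h_{k}=\sqrt{d}\,y_{k},\qquad h_{k}e^{\pm\phi_{k}}=|x_{k}|\pm\sqrt{-b},\qquad
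\sigma_{k}=|\sinh\phi_{k}|=\sqrt{N}/h_{k}.
\]
Here $\phi_{k}$ is real and positive if $b<0$, and purely imaginary with
$0<|\phi_{k}|\leq\pi/2$ if $b>0$.

We divide the indices into two \emph{sides}, according as $x_{k}\geq0$ or $x_{k}<0$.
If $b<0$, then every $x_{k}$ is positive and there is only one side. We call $(i,j)$ a
\emph{linked pair} if $y_{i}<y_{j}$ are positive integers in the same square class, and
either $i$ and $j$ are on the same side or $b$ is a square.

\begin{lemma}
\label{lem:rep}
Let $(i,j)$ be a linked pair and $M=\sqrt{y_{i}y_{j}}$. There are $\psi\in\{\pm\phi_{j}\}$
and $W,U\in\bbQ$ such that
\begin{equation}
\label{eq:rep}
Me^{\pm(\phi_{i}-\psi)/2}=\left(W\pm U\sqrt{-b}\right)/2,
\end{equation}
and these two numbers are algebraic integers.

If $i$ and $j$ are on the same side, then $\psi=\nu^{j-i}\phi_{j}$ and $W,U\in\bbZ$. If also
$4\nmid d$, then $W$ is even.
\end{lemma}

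\begin{proof}
Replacing every $(x_{k},y_{k})$ by $(-x_{-k},y_{-k})$ if necessary, we may assume that
$x_{i}\geq0$. Put $k=j-i$, $W=t_{k}y_{i}+u_{k}x_{i}$, $U=u_{k}$ and
$\gamma=(W+U\sqrt{-b})/2$. Expanding
$x_{j}+y_{j}\sqrt{d}=(x_{i}+y_{i}\sqrt{d})\varepsilon^{2k}$ gives
\[
W^{2}+bU^{2}=4M^{2}\quad\text{and}\quad
d\gamma^{2}=\left(x_{i}+\sqrt{-b}\right)\left(x_{j}-\nu^{k}\sqrt{-b}\right).
\]
So $(W\pm U\sqrt{-b})/2$ are algebraic integers with product $M^{2}$. If $x_{j}\geq0$, then
$\gamma^{2}=M^{2}\exp(\phi_{i}-\nu^{k}\phi_{j})$, and \eqref{eq:rep} holds after a possible
change of the sign of $\gamma$. If $x_{j}<0$, then $b$ is a square and
$\gamma^{2}=-M^{2}\exp(\phi_{i}+\nu^{k}\phi_{j})$. In this case we replace $\gamma$ by
$\pm\sqrt{-1}\,\gamma$.

For the last statement, suppose that $W$ is odd and $4\nmid d$. Then $u_{k}$ is odd and
$b\equiv3\pmod{4}$. From $t_{k}^{2}-du_{k}^{2}=\pm4$, we see that $t_{k}$ is odd and
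$d\equiv1\pmod{4}$. Hence $y_{i}$ is even and $x_{i}$ is odd. But then
$4y_{j}=(t_{k}^{2}+du_{k}^{2})y_{i}+2t_{k}u_{k}x_{i}\equiv2\pmod{4}$, which is impossible.
\end{proof}

\begin{lemma}
\label{lem:LB}
Let $y_{0}=1$ and $b>0$. If $k\neq0$ and $y_{k}$ is an integer, then $x_{k}$ has the sign
of $k$ and
\[
h_{k}\geq0.3849\left(u_{k}^{2}-2/d\right)b^{3/2}.
\]
\end{lemma}

\begin{proof}
The $x_{k}$ increase with $k$, and $0\leq x_{k}<a$ would imply $0<y_{k}<1$. This gives the
sign. Put $A=\sqrt{d}+a$ and $B=\sqrt{d}-a$, so that $AB=b$. Then
\[
2h_{k}=A\varepsilon^{2k}+B\varepsilon^{-2k}
\geq B\left(\varepsilon^{2k}+\varepsilon^{-2k}\right)\geq B\left(du_{k}^{2}-2\right).
\]
The inequality of the means gives $2\sqrt{d}=A+B\geq4(A^{3}B/27)^{1/4}$. Hence
$dB\geq4b^{3/2}/\sqrt{27}$, and $2/\sqrt{27}>0.3849$.
\end{proof}

The next lemma uses the classical congruence method for recurrences with odd trace;
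compare Cohn \cite{Cohn} and Samuel \cite{Sam}.

\begin{lemma}
\label{lem:odd}
Conjecture~$\ref{conj}$ holds if the fundamental unit $\varepsilon_{0}$ of
$\bbQ(\sqrt{d})$ has odd trace.
\end{lemma}

\begin{proof}
Write $\varepsilon=\varepsilon_{0}^{e}$ and $V_{n}=\varepsilon_{0}^{2n}+\varepsilon_{0}^{-2n}$.
We have $V_{1}\equiv3\pmod{4}$, and the recurrence for $V_{n}$ gives $V_{n}\equiv3\pmod{4}$
whenever $3\nmid n$. Suppose that $y_{i}$ and $y_{j}$ are squares, where $i>j$ have the same
parity. With $k=(i+j)/2$ and $n=e(i-j)/2$, we have $V_{n}=t_{i-j}$ and
\[
y_{i}+y_{j}=V_{n}y_{k},\qquad 2y_{i}=V_{n}y_{k}+u_{i-j}x_{k}.
\]

Let $q\equiv3\pmod{4}$ be a prime factor of $V_{n}$. It divides the sum of two squares
$y_{i}+y_{j}$, so it does so to an even power and it divides both $y_{i}$ and $y_{j}$.
If $q\mid2y_{k}$, then $q\mid2x_{k}$, because $q\nmid u_{i-j}$. By \eqref{eq:defn}, this would
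give $q\mid y_{0}$. Therefore $q$ divides $V_{n}$ to an even power.

Write $n=3^{l}n'$ with $3\nmid n'$, and choose a prime $q\equiv3\pmod{4}$ dividing $V_{n'}$
to an odd power. Since $V_{3s}=V_{s}(V_{s}^{2}-3)$, it divides $V_{n}$, and to the same power
unless $q=3$. So $q=3$. As $3\nmid V_{2s}=V_{s}^{2}-2$, it follows that $n'$ is odd. We have
shown that $3$ divides $y_{i}$ and $y_{j}$, and that $i-j\equiv2\pmod{4}$.

Hence $y_{0}$ is the only square of even index, and at most two squares have odd index.
Now let $b$ be a square. We have $4y_{i}=(t_{i}+au_{i})^{2}+bu_{i}^{2}$, so $3\mid y_{i}$ would
imply that $3$ divides both summands. This contradicts
$(t_{i}+au_{i})(t_{i}-au_{i})-bu_{i}^{2}=\pm4$. So in this case at most one square has odd index.
\end{proof}

We end this section with our gap principle. The factorisation at the start of its proof
generalises the one used for Lemma~2.1 of \cite{V6}.

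\begin{lemma}
\label{lem:gap}
Let $N=p^{m}$ or $2p^{m}$, with $p$ an odd prime. Take three distinct positive integers
$y_{k}$ that are on the same side, in the same square class and coprime to $p^{m}$. The
largest of them satisfies
\[
h_{k}\geq\max\left(32.6N^{3/2},\,16N^{2}/\sqrt{d}\right).
\]
\end{lemma}

\begin{proof}
In this proof we label the three terms $1,2,3$, in increasing order. We must show that
\begin{equation}
\label{eq:goal}
\sigma_{3}\leq\min\left(\frac{1}{32.6N},\,\frac{\sqrt{d}}{16N^{3/2}}\right).
\end{equation}

(i) \emph{Divisibility.} For $i<j$, take $M_{ij}$, $W_{ij}$, $U_{ij}$ and $\psi$ from
Lemma~\ref{lem:rep}. Put $\Delta_{ij}=(\phi_{i}-\psi)/4$, $S_{ij}=|\sinh\Delta_{ij}|$ and
$C_{ij}=\cosh\Delta_{ij}$. Both $S_{ij}$ and $C_{ij}$ are positive, and
\[
|W_{ij}-2M_{ij}|=4M_{ij}S_{ij}^{2},\quad W_{ij}+2M_{ij}=4M_{ij}C_{ij}^{2},\quad
M_{ij}^{2}=\frac{N}{d\sigma_{i}\sigma_{j}}.
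\]
Let $c=1$ if $4\mid d$ and $c=2$ otherwise, and put $D=c^{2}d\geq8$.

The integers $W_{ij}\pm2M_{ij}$ are multiples of $c$, with product $-bU_{ij}^{2}$ and difference
$4M_{ij}$. So one of them is divisible by $p^{m}$. If $N$ is even, then $W_{ij}$ and $U_{ij}$
are even, so $8$ divides the product and $4$ divides both factors. In all cases, a factor
divisible by $p^{m}$ is divisible by $cN$.

Since $\Delta_{13}=\Delta_{12}\pm\Delta_{23}$, the addition formula for $\cosh$ gives
\[
2y_{2}W_{13}=W_{12}W_{23}\pm bU_{12}U_{23}.
\]
Also $y_{2}M_{13}=M_{12}M_{23}$. So if $m\geq1$, the congruence $W_{ij}\equiv-2M_{ij}\pmod{p}$
cannot hold for all three pairs. Hence $cN$ divides $W_{ij}-2M_{ij}$ for at least one pair.
This is also true if $m=0$.

\vspace*{1.0mm}

(ii) \emph{Estimates.} Put $\delta=\varepsilon^{-2}$. If $t=1$, then $\delta=(3-\sqrt{5})/2$ and
$D=20$. Otherwise $\delta\leq3-2\sqrt{2}$. The numbers
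$z_{k}=|\tanh(\phi_{k}/2)|=\sqrt{N}/(|x_{k}|+h_{k})$ satisfy $z_{1}\leq1$,
$z_{2}\leq\delta z_{1}$ and $z_{3}\leq\delta z_{2}$, by \eqref{eq:defn}. We claim that
\begin{equation}
\label{eq:kappa}
4C_{12}^{3}S_{13}\leq\kappa_{1}\sigma_{1},\qquad 4S_{23}\leq\kappa_{2}\sigma_{2},\qquad
16S_{12}^{4}\leq4.5\sigma_{1},
\end{equation}
where $(\kappa_{1},\kappa_{2})=(2.2,1.6)$ if $t=1$ and $(1.59,1.2)$ otherwise.

Suppose that $b<0$. Then $e^{\phi_{2}}\leq(1+\delta)/(1-\delta)\leq\sqrt{5}$ and
$\cosh(\phi_{3}/4)<1.003$. Also $\tanh(\phi_{3}/4)\leq\delta^{2}\tanh(\phi_{1}/4)$, and so
\[
C_{12}\leq e^{\phi_{2}/4}\cosh(\phi_{1}/4),\qquad
S_{13}\leq1.003(1+\delta^{2})\sinh(\phi_{1}/4).
\]
As $\sigma_{1}\geq4\sinh(\phi_{1}/4)\cosh^{3}(\phi_{1}/4)$, the first inequality follows.
By convexity, $4S_{23}\leq\sigma_{2}+\sigma_{3}\leq(1+\delta)\sigma_{2}$. Lastly,
$16S_{12}^{4}\leq e^{\phi_{1}+\phi_{2}}(1-e^{-\phi_{1}})^{4}\leq2\sqrt{5}\,\sigma_{1}$.

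Suppose that $b>0$. Here $C_{12}\leq1$, $|\phi_{k}|=2\arctan z_{k}$ and
$\sigma_{k}=2z_{k}/(1+z_{k}^{2})\leq1$. So \eqref{eq:kappa} follows from
\begin{align*}
4S_{13}&\leq4\sin(|\phi_{1}|/4)+|\phi_{3}|\leq\left(4\sin(\pi/8)+2\delta^{2}\right)\sigma_{1},\\
4S_{23}&\leq|\phi_{2}|+|\phi_{3}|
\leq(1+\delta^{2})\left(\delta^{-1}\arctan\delta+\delta\right)\sigma_{2},\\
4S_{12}^{2}&\leq2-2\cos|\phi_{1}|\leq2\sigma_{1}^{2}.
\end{align*}

\vspace*{1.0mm}

(iii) \emph{Conclusion.} Squaring $4M_{23}S_{23}^{2}\geq c$ gives
\begin{equation}
\label{eq:simple-gap}
\sigma_{3}\leq\kappa_{2}^{4}N\sigma_{2}^{3}/(16D).
\end{equation}
If $cN$ divides $W_{12}-2M_{12}$, then $4M_{12}S_{12}^{2}\geq cN$, so $\sigma_{2}\leq4.5/(DN)$.
Now \eqref{eq:simple-gap} gives $\sigma_{3}<0.01/N^{2}$, and \eqref{eq:goal} holds.

Otherwise, step~(i) shows that
\[
\left(4M_{12}C_{12}^{2}\right)^{3}\left(4M_{13}S_{13}^{2}\right)\left(4M_{23}S_{23}^{2}\right)
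\geq c^{5}N^{4}.
\]
By \eqref{eq:kappa}, the left-hand side is at most
$4(\kappa_{1}\kappa_{2})^{2}(N/d)^{5/2}/\sigma_{3}$. Therefore
\[
N^{3/2}\sigma_{3}\leq4(\kappa_{1}\kappa_{2})^{2}D^{-5/2}.
\]
This is less than $0.028$ if $t=1$ and less than $0.081$ otherwise. So \eqref{eq:goal} holds
if $t=1$ or $N\geq7$. In the remaining case $\sigma_{2}\leq2\delta/(1-\delta^{2})\leq8^{-1/2}$,
and \eqref{eq:simple-gap} gives $\sigma_{3}<0.00072N$. This implies \eqref{eq:goal} for $N\leq6$.
\end{proof}

\section{Proposition~\ref{prop} and its proof}
\label{sect:prop}

\begin{proposition}
\label{prop}
Let $(i,j)$ be a linked pair. Put $h=h_{i}$ and $G=\gcd(16x_{i}^{2},b)$.

{\rm (a)} If $0<b<d$, then $Gh<32.6\,b^{3/2}$.

{\rm (b)} If $10^{1500}\leq b<d$, then $h<0.38\,b^{3/2}$.

{\rm (c)} If $N=p^{m}$ or $2p^{m}$, with $p$ an odd prime and $\gcd(y_{i},p^{m})=1$, then
$h<\max(32.6N^{3/2},16N^{2}/\sqrt{d})$.
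\end{proposition}

\subsection{Overview and notation}

Lemma~\ref{lem:rep} provides a very good approximation to $e^{\phi_{i}/2}$. Comparing it
with the Pad\'e approximants leads to Lemma~\ref{lem:alt}, from which parts~(a) and (c)
follow at once. For part~(b), that lemma shows only that $y_{j}$ is very large, and we
finish with an auxiliary polynomial.

Take $M$ and $\psi$ from Lemma~\ref{lem:rep}. Write $x=|x_{i}|$, $\phi=\phi_{i}$,
$\sigma=\sigma_{i}$, $\tau=\sigma_{j}<\sigma$ and $\lambda=N/d$, so that
$M^{2}=\lambda/(\sigma\tau)$. By Lemma~\ref{lem:rep},
\[
\xi=M^{1/2}e^{(\phi-\psi)/4}\quad\text{and}\quad\xi'=M^{1/2}e^{-(\phi-\psi)/4}
\]
are algebraic integers. We also put
\[
E=\frac{h\sqrt{G}}{4.004N},\qquad Q=\frac{16.5h}{\sqrt{G}},\qquad
\theta=\frac{Q}{E^{3}}<\frac{1060N^{3}}{(Gh)^{2}}.
\]
Note that $\theta<1$ if $Gh\geq32.6N^{3/2}$.

\subsection{The approximations}

For $r\geq0$, let
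\[
B_{r}(\phi)=\sum_{l=0}^{r}\binom{r+1/4}{l}\binom{r-1/4}{r-l}e^{(2l-r-1/4)\phi}.
\]
The coefficients are positive and their sum is $\binom{2r}{r}$. The classical Pad\'e
identity for the fourth root takes the form
\begin{equation}
\label{eq:pade}
B_{r}(-\phi)-B_{r}(\phi)
=\frac{\Pi_{r}}{2}\int_{0}^{\phi}(2\cosh\phi-2\cosh s)^{r}\cosh(s/4)\,ds,
\end{equation}
where $\Pi_{r}=\prod_{l=1}^{r}(1-1/(16l^{2}))$. To check it, note that the right-hand side is a
combination of the $2r+2$ functions $e^{\omega\phi}$ with $\omega=\pm(2l-r-1/4)$, and that it
vanishes to order $2r+1$ at $\phi=0$. So its coefficients are proportional to
$\prod_{\omega'\neq\omega}(\omega-\omega')^{-1}$, as are those on the left. Letting
$\phi\to+\infty$ and evaluating a beta integral, we find that $e^{(r+1/4)\phi}$ has the
coefficient $\binom{r-1/4}{r}$ on both sides.

Put $v=4x/\sqrt{G}$ and $w=\sqrt{-b}/\sqrt{G}$. Then $v^{2}$ and $w^{2}$ are coprime integers.
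By Vandermonde's identity,
\begin{equation}
\label{eq:q}
\begin{split}
q_{r}&:=\left(4h/\sqrt{G}\right)^{r}e^{\phi/4}B_{r}(\phi)\\
&=\sum_{l=0}^{r}8^{l}\binom{r+1/4}{l}\binom{2r-l}{r}w^{l}(v-4w)^{r-l},
\end{split}
\end{equation}
and each $8^{l}\binom{r+1/4}{l}$ is an integer. Define $q_{r}'$ by changing the signs of $\phi$
and $w$, and put
\[
\Xi_{r}=q_{r}'\xi-q_{r}\xi'.
\]
This is an algebraic integer. Its square, $q_{r}'^{2}\xi^{2}+q_{r}^{2}\xi'^{2}-2Mq_{r}q_{r}'$,
is an even polynomial in $\sqrt{-b}$ with rational coefficients. Hence
\begin{equation}
\label{eq:int}
\Xi_{r}^{2}\in\bbZ.
\end{equation}
From \eqref{eq:q}, we also have $\Xi_{r}\equiv\binom{2r}{r}v^{r}\Xi_{0}\pmod{w}$ in the ring of
all algebraic integers. Thus, for $r\geq1$,
\begin{equation}
\label{eq:cong}
r\,\Xi_{r}\equiv(4r-2)v\,\Xi_{r-1}\pmod{w}.
\end{equation}

\subsection{Two alternatives}

\begin{lemma}
\label{lem:alt}
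Suppose that $\sigma\leq1/32.6$, $\lambda\sigma^{2}\leq1/50$ and $E>1$. There is an integer
$r\geq1$ such that $\tau\leq\lambda\sigma^{3}E^{4-4r}$ and one of the following holds:

{\rm (I)} $\lambda\theta^{r-1}\geq0.78E$;

{\rm (II)} $1\leq|\Xi_{r-1}|^{4}\leq0.22\lambda\theta^{r-1}$, and $N/G$ divides
$(4r-2)^{2}\Xi_{r-1}^{2}$.
\end{lemma}

\begin{proof}
The number $\Xi_{r}$ is $M^{1/2}(4h/\sqrt{G})^{r}$ times
\[
\left(B_{r}(-\phi)-B_{r}(\phi)\right)\cosh(\psi/4)-\left(B_{r}(-\phi)+B_{r}(\phi)\right)\sinh(\psi/4).
\]
Let $e_{r}$ be the absolute value of the first of the two resulting terms. Since
$|\psi|<|\phi|<0.0307$, we have $16e^{|\phi|}<16.5$, and the absolute value of the second term
is at most
\[
f_{r}=0.501M^{1/2}\tau\binom{2r}{r}(Q/4)^{r}.
\]
Similarly, $e_{0}\leq0.501M^{1/2}\sigma$. Note that $f_{r}/f_{r-1}=(1-1/(2r))Q$ and $Q>500$.

For $0\leq s\leq1$, the real number $2\cosh\phi-2\cosh s\phi$ has constant sign, and its
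absolute value, $F(s)$, is between $0.999$ and $1.001$ times $\sigma^{2}(1-s^{2})$. Put
$I_{r}=\int_{0}^{1}F(s)^{r}\cosh(s\phi/4)\,ds$. By the Cauchy--Schwarz inequality,
$I_{r}/I_{r-1}$ is non-decreasing. So it lies between $I_{1}/I_{0}\geq0.66\sigma^{2}$ and
$1.001\sigma^{2}$. Now \eqref{eq:pade} gives
\begin{equation}
\label{eq:ratio}
0.6\,e_{r-1}\leq Ee_{r}\leq e_{r-1}.
\end{equation}
We have $e_{0}^{3}f_{1}E\leq0.501^{4}\lambda\sigma^{2}QE/2<0.13\lambda$, and hence, for $r\geq1$,
\begin{equation}
\label{eq:product}
e_{r-1}^{3}f_{r}E\leq0.13\lambda\theta^{r-1}.
\end{equation}

Let $r$ be the least index with $e_{r}<0.8$. We have
$f_{0}^{4}<0.501^{4}\lambda\sigma^{2}<0.2^{4}$, and $\Xi_{0}\neq0$ because $\psi\neq\phi$. So
\eqref{eq:int} shows that $r\geq1$. The bound for $\tau$ is obtained by raising
$0.8\leq e_{r-1}\leq0.501M^{1/2}\sigma E^{1-r}$ to the fourth power.

If $f_{r}\geq0.2$, then (I) follows from \eqref{eq:product}.

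If $f_{r}<0.2$, then $|\Xi_{r}|<1$. So $\Xi_{r}=0$ and $e_{r}\leq f_{r}$. From \eqref{eq:ratio} and
\eqref{eq:product}, we get $0.6\,e_{r-1}^{4}\leq0.13\lambda\theta^{r-1}$. As $f_{r-1}<0.001$, we
have $0<|\Xi_{r-1}|\leq1.002\,e_{r-1}$, which gives the inequalities in (II). Finally,
\eqref{eq:cong} shows that $w^{2}$ divides $(4r-2)^{2}v^{2}\Xi_{r-1}^{2}$, and $w^{2}=\pm N/G$ is
coprime to $v^{2}$.
\end{proof}

\subsection{Parts~(a) and (c)}

Suppose that (a) fails. Then $\lambda<1$ and $\theta<1$. Since $G\leq b$, we also have
$\sigma\leq1/32.6$ and $E>8$. So Lemma~\ref{lem:alt} applies, but neither (I) nor (II) can hold.

Suppose that (c) fails. Then $\sigma\leq1/32.6$, $\lambda\sigma^{2}\leq1/256$, $E>8$, $\theta<1$
and $\lambda\theta<1060/256<4.2$. Also $E>3N/\sqrt{d}>3\lambda$, which excludes (I). For
$r\geq2$, (II) is excluded by $0.22\lambda\theta<1$. For $r=1$, observe that
$G=\gcd(16dy_{i}^{2},b)$ is at most $2d$ and that $N/G$ is odd. So (II) would give
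\[
0.22\lambda\geq|\Xi_{0}|^{4}\geq|\Xi_{0}|^{2}\geq N/G\geq\lambda/2,
\]
which is false.

\subsection{Part~(b): $y_{j}$ is large}

For the rest of this section, suppose that (b) fails. By part~(a),
\begin{equation}
\label{eq:range}
0.38\,b^{3/2}\leq h<32.6\,b^{3/2}\quad\text{and}\quad G<86.
\end{equation}
Thus $\lambda<1$, $\sigma<2.7/b$, $\theta<7400$ and $E>0.09\sqrt{b}$. In Lemma~\ref{lem:alt},
(I) gives $7400^{r-1}>0.07\sqrt{b}$, while (II) gives $b<86(4r)^{2}\,7400^{(r-1)/2}$. In both
cases $b<7400^{2r}$, so $r\geq194$. Since $E^{4}>b^{1.99}$, we obtain $\tau<b^{-384}$. Hence the
integer $n$ defined by
\[
b^{-n-1}<\tau\leq b^{-n}
\]
is at least $384$.

\subsection{Part~(b): the auxiliary polynomial}

Choose an integer $s$ with $n/19\leq s<n/19+4$ and $4\mid(n+s)$, and put $J=3(n+s)$. For
integers $c_{0},\ldots,c_{J-1}$ and $0\leq l\leq3$, write
\[
P_{l}(T)=\sum_{k\equiv l\ (\mathrm{mod}\ 4)}c_{k}T^{k},\qquad
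P=\sum_{l=0}^{3}P_{l},\qquad P^{*}=\sum_{l=0}^{3}lP_{l}.
\]
We require $P$ and $P^{*}$ to vanish at $T=1$ to orders at least $2n+s$ and $n+s$,
respectively. These are $J-s$ linear equations in the $c_{k}$, with integer coefficients
$\binom{k}{e}$ or $l\binom{k}{e}$. In each equation, the coefficients have sum at most
$3\binom{J}{e+1}\leq2^{J}$. By Siegel's lemma (the box principle), there is a non-zero solution with
\begin{equation}
\label{eq:siegel}
\max|c_{k}|\leq2^{J(J-s)/s}\leq2^{59J}.
\end{equation}

Put $\zeta=e^{\phi/2}$ and $\eta=e^{-\psi/2}$. Both lie on the unit circle, with
$|\zeta-1|<2/b$, $|\eta-1|\leq b^{-n}$ and $\zeta^{4}\neq1$. Let $\mu$ be the order of vanishing
at $\zeta$ of the non-zero polynomial $R=\sum_{l}\eta^{l}P_{l}$. We claim that
\begin{equation}
\label{eq:mu}
\mu\leq s+4.
\end{equation}

Let $\rho$ be the number of non-zero $P_{l}$. If $\rho=1$, then $P$ vanishes to order $2n+s$ at
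every fourth root of unity, which its degree does not allow. So $\rho\geq2$, and $P$ and
$P^{*}$ are linearly independent. The non-zero $P_{l}$ have distinct degrees less than $J$.
So their Wronskian is non-zero and has degree at most $\rho J-\rho^{2}$. Its zeros, with their
multiplicities, are invariant under multiplication by $\sqrt{-1}$.

Computing the Wronskian in a basis containing $P$ and $P^{*}$, we see that its order at $1$
is at least $J-s-(2\rho-3)$. Using a basis containing $R$, its order at $\zeta$ is at least
$\mu-\rho+1$. Therefore
\[
4(J-s+\mu-3\rho+4)\leq\rho J-\rho^{2}.
\]
The resulting bound for $\mu$ is largest when $\rho=4$, where it is \eqref{eq:mu}.

\subsection{Part~(b): the contradiction}

Consider the non-zero number
\[
\Lambda=\frac{\zeta^{\mu}R^{(\mu)}(\zeta)}{\mu!}
=\sum_{e=0}^{J/4-1}\sum_{l=0}^{3}c_{4e+l}\binom{4e+l}{\mu}
\left(\frac{x+\sqrt{-b}}{x-\sqrt{-b}}\right)^{e}\left(\frac{\xi}{\xi'}\right)^{l}.
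\]
It lies in $\bbQ(\sqrt{-b})$, because $\xi/\xi'=\xi^{2}/M$. So
$(x-\sqrt{-b})^{J/4-1}\xi'^{3}\Lambda$ is a non-zero algebraic integer whose square lies in an
imaginary quadratic field. Its absolute value is thus at least $1$. From \eqref{eq:range}
and $M^{2}<1/(\sigma\tau)<33\,b^{n+2}$, we get
\begin{equation}
\label{eq:lower}
|\Lambda|^{-1}\leq h^{J/4-1}M^{3/2}\leq33^{J/4}\,b^{3J/8+3n/4}.
\end{equation}

For an upper bound, we use $|\eta^{l}-1-l(\eta-1)|\leq3|\eta-1|^{2}$ for $0\leq l\leq3$. This gives
\[
|\Lambda|\leq\frac{|P^{(\mu)}(\zeta)|}{\mu!}+b^{-n}\frac{|P^{*(\mu)}(\zeta)|}{\mu!}
+3b^{-2n}\sum_{k}|c_{k}|\binom{k}{\mu}.
\]
By \eqref{eq:mu}, $P^{(\mu)}$ and $P^{*(\mu)}$ vanish at $1$ to orders at least $2n-4$ and $n-4$.
Apply Taylor's theorem on the segment from $1$ to $\zeta$, which lies in the closed unit
disc. A trinomial coefficient of order $k$ is at most $3^{k}$, so \eqref{eq:siegel} yields
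\begin{align*}
|\Lambda|&\leq2^{59J}3^{J}\left((2/b)^{2n-4}+3b^{-n}(2/b)^{n-4}+3b^{-2n}\right)\\
&\leq2^{59J}3^{J}4^{n}b^{4-2n}.
\end{align*}
Together with \eqref{eq:lower}, this shows that
\[
\left(\frac{n-9s}{8}-4\right)\log b\leq J\left(59\log2+\log3+\frac{\log33}{4}\right)+n\log4.
\]
Since $n\geq384$ and $s<n/19+4$, the coefficient of $\log b$ exceeds $0.043n$. Also $J<3.2n$,
so the right-hand side is less than $139n$. Hence $\log b<3233$. But
$\log10^{1500}>3453$. This contradiction completes the proof of Proposition~\ref{prop}.

\section{Proofs of the theorems and the corollary}
\label{sect:proofs}

\subsection{Proof of Theorem~\ref{thm:classes}}

By Lemma~\ref{lem:LB}, $(i,j)$ is a linked pair. We have $b<d$, and $g$ divides $G$ because
it divides $b$ and $16d$. So Proposition~\ref{prop}(a) gives $gh_{i}<32.6\,b^{3/2}$, which is the
bound for $y_{i}$. As $g<d$, Lemma~\ref{lem:LB} then gives $0.3849(gu_{i}^{2}-2)<32.6$, so
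$gu_{i}^{2}\leq86$. The recurrence $u_{k+1}=tu_{k}-\nu u_{k-1}$ shows that, for $k\geq1$, $u_{k}$ is
at least the $k$-th Fibonacci number. Since $|u_{-k}|=u_{k}$, we get $|i|\leq6$.

If $b\geq10^{1500}$, then Lemma~\ref{lem:LB} gives $h_{i}>0.38\,b^{3/2}$, contrary to
Proposition~\ref{prop}(b).

\subsection{Proof of Theorem~\ref{thm:squares}}

By Lemma~\ref{lem:odd}, we may assume (iii). If $t=2$, then $du^{2}=8$ and $b\in\{1,4,7\}$, so
the conjecture holds by Theorem~1.2 of \cite{V6}. Thus we may also assume that $t\geq4$.

Let $y_{i}<y_{j}$ be squares, with $i$ and $j$ as in Theorem~\ref{thm:classes}. We show that
$|i|=1$. We have $|u_{i}|\leq9$, while $u_{k}\geq u_{3}=(t^{2}-\nu)u\geq15$ for $k\geq3$. So
$|i|\leq2$. Suppose that $i=\pm2$. Then $u_{2}=tu$ gives $t\in\{4,6,8\}$, and
\[
y_{\pm2}+1=(t^{2}-2\nu)y_{\pm1},\qquad t^{2}-2\nu\in\{14,18,34,38,62,66\}.
\]
As $y_{i}+1$ has no prime factor congruent to $3$ modulo $4$, only $34$ is possible. So $t=6$,
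$u=1$, $d=32$ and $y_{\pm1}=17\pm3a$. From $36g\leq86$, we see that $a$ is odd. But then
$4\mid(y_{i}+1)$, which is impossible.

If the conjecture fails, then such a pair $y_{i}<y_{j}$ exists among the squares greater
than $1$. Since $|i|=1$, Theorem~\ref{thm:classes} gives (i) and (ii). These conditions bound
$b$, $u$ and $d$, so only finitely many $(a,b,t,u)$ satisfy them.

We have also shown that there is at most one square $y_{k}$ with $k\geq2$, and at most one
with $k\leq-2$. The only other terms are $y_{0}$ and $y_{\pm1}$, and the last statement follows.

\subsection{Proof of Theorem~\ref{thm:pp}}

Suppose that $m\geq1$ and that $p$ divides an integer $y_{k}$. Then $p\mid x_{k}$, so $p$ divides
$a$ and $y_{0}$. Dividing both sequences by $p$ replaces $b$ by $b/p^{2}$. It takes the integer
terms in one square class to integer terms in one square class. So we may assume that
every integer $y_{k}$ is coprime to $p^{m}$.

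Suppose that a square class has four distinct terms on one side. The two largest form a
linked pair. Lemma~\ref{lem:gap} and Proposition~\ref{prop}(c) then give contradictory bounds
for the third term. So each side has at most three, which proves (a) and the first part of (b).

If $b$ is a square and there are six distinct terms, then there are three on each side.
The largest terms of the two sides form a linked pair, and we get the same contradiction.

\subsection{Proof of Corollary~\ref{cor}}

Let $\varepsilon$ be the fundamental unit of $\bbZ[\sqrt{d}]$, and let $\Gamma$ be the group of
positive units of norm $1$ in this ring. Then $\Gamma$ is generated by $\varepsilon^{2}$ if
$X^{2}-dY^{2}=-1$ is solvable, and by $\varepsilon$ otherwise. So the $\Gamma$-orbit of a positive
element consists of one or two sequences of the form \eqref{eq:defn}, respectively.

Let $x+y\sqrt{d}$ and $x'+y'\sqrt{d}$ have positive integer coordinates and the same norm
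$\pm p$. Then $p$ divides $(xy')^{2}-(x'y)^{2}$. So, for one choice of sign,
$(\pm x'+y'\sqrt{d})/(x+y\sqrt{d})$ is a unit of norm $1$ in $\bbZ[\sqrt{d}]$. If the norm is $-p$,
this unit is positive. All the values $Y^{2}$ then come from one orbit, and we apply
Theorem~\ref{thm:pp}(b). If the norm is $p$, they come from the orbits of $x\pm y\sqrt{d}$, and we
apply Theorem~\ref{thm:pp}(a).

\section{Examples}
\label{sect:egs}

\subsection{Three squares with $b$ large}

The indefinite equation $2A^{2}-13AB+2B^{2}=-1$ has the solution $(19,3)$, and hence infinitely
many solutions with $A>B>0$. For each of them, take $y_{0}=1$ and
\[
(a,b,t,u)=\left(A+B,\,32AB,\,3(A-B),\,1\right).
\]
Then $t^{2}-d=-4$, $y_{1}=(2A+B)^{2}$ and $y_{-1}=(A+2B)^{2}$. By Theorem~\ref{thm:squares}, these
and $y_{0}$ are the only squares once $b\geq10^{1500}$.

\subsection{Two squares with $b$ a large square}

This family is taken from Example~5.1 of \cite{V6}. Let $b\geq9$ be an odd square, and take
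$y_{0}=1$, $a=(b-5)/4$, $t=2a+4$ and $u=2$. Then $y_{1}=((b+1)/2)^{2}$. This also shows that the
index $0$ must be excluded from Theorem~\ref{thm:classes}.

\subsection{A pair allowed by Theorem~\ref{thm:classes}}

For $y_{0}=1$ and $(a,b,t,u)=(1,1,2,2)$, we have $y_{-1}=1$ and $y_{-4}=13^{2}$. So pairs satisfying
the hypotheses of Theorem~\ref{thm:classes} do exist.

\end{document}
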